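\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\den}{\simeq_{\mathbb R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{length}}

\begin{document}

\title[Tree-like equivalence at the rough path threshold]{Tree-like equivalence stops being transitive exactly at the rough path threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54F50, 53C17, 60L20}
\keywords{Tree-like path, height function, $\R$-tree, dendrite, Carnot group, rough path}

\begin{abstract}
Brazas, Conner, Fabel, and Kent recently showed that the tree-like equivalence of Hambly and Lyons is not transitive on planar paths. We find the exact regularity at which transitivity is lost, in the free nilpotent group of every step $N$. Any two rectifiable paths with the same endpoints are tree-like equivalent to a common $\frac1{N+1}$-H\"older path. On the other hand, transitivity holds whenever the middle path has a modulus of continuity $\omega$ with $\liminf_{t\to0}\omega(t)t^{-1/(N+1)}=0$. In particular, the relation is transitive on paths of finite $p$-variation if and only if $p<N+1$.
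\end{abstract}

\maketitle

\section{Introduction}

Hambly and Lyons \cite{HL} described the paths of bounded variation with trivial signature by means of the following notion. We write $*$ for concatenation and $\overline\beta$ for the reverse of $\beta$.

\begin{definition}[\cite{HL}]
A loop $c:[0,1]\to X$ in a metric space is \emph{tree-like} if there is a continuous $h:[0,1]\to[0,\infty)$ with $h(0)=h(1)=0$ and
\[
d\big(c(s),c(t)\big)\le h(s)+h(t)-2\min_{[s,t]}h\qquad(s\le t).
\]
Such an $h$ is a \emph{height function}. Paths $\alpha,\beta$ with the same endpoints are \emph{tree-like equivalent}, written $\alpha\sim\beta$, if $\alpha*\overline\beta$ is tree-like.
\end{definition}

A weaker, purely topological, relation is also in use.

\begin{definition}[\cite{BGLY,BCFK1}]
Paths $\alpha,\beta$ with the same endpoints are \emph{$\R$-tree homotopic}, written $\alpha\den\beta$, if $\alpha*\overline\beta$ factors through a loop in an $\R$-tree.
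\end{definition}

Problems 1.8 and 1.9 of \cite{HL} ask whether $\sim$ is an equivalence relation on continuous paths, and whether every path has a unique reduced form. Brazas, Conner, Fabel, and Kent answered both in the negative. They first proved that any two homotopic paths are $\R$-tree homotopic to a common path \cite{BCFK1}, with no control of regularity or of height functions. They then showed that the legs and the hypotenuse of a right triangle are both tree-like equivalent to the Sierpi\'nski curve filling it \cite[Theorem 6.1]{BCFK2}. That curve is $\frac12$-H\"older.

The positive results come from rough path theory. Let $G^N(\R^m)$ be the free nilpotent Lie group of step $N$ on $m\ge2$ generators, with its Carnot--Carath\'eodory metric, so that $G^1(\R^m)=\R^m$. For $N\le p<N+1$, its paths of finite $p$-variation are the weakly geometric $p$-rough paths. Boedihardjo, Geng, Lyons, and Yang \cite{BGLY} proved, even over Banach spaces, that the signature classifies these paths up to $\den$. Thus $\den$ is transitive on them; see \cite{MPS} for a recent discussion alongside the planar counterexample. The signature is not available at $p=N+1$, and the counterexample of \cite{BCFK2} concerns only $N=1$.

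\begin{question}
For which classes of paths in $G^N(\R^m)$ are $\sim$ and $\den$ transitive?
\end{question}

Let $n(\gamma,\varepsilon)$ be the least number of intervals in a partition of $[0,1]$ such that the image of each under $\gamma$ has diameter at most $\varepsilon$. Call a path $\gamma$ in $G^N(\R^m)$ \emph{subcritical} if
\[
\liminf_{\varepsilon\to0}\ \varepsilon^{N+1}n(\gamma,\varepsilon)=0 .
\]
A $\frac1{N+1}$-H\"older path satisfies $n(\gamma,\varepsilon)=O(\varepsilon^{-(N+1)})$. Our main result, Theorem \ref{main}, has two parts.

\begin{enumerate}
\item[(a)] In any Carnot group of step at most $N$, \emph{any} two rectifiable paths with the same endpoints are tree-like equivalent to a common $\frac1{N+1}$-H\"older path.
\item[(b)] In $G^N(\R^m)$, if $\gamma$ is subcritical and $\alpha\sim\gamma\sim\beta$, then $\alpha\sim\beta$. The same holds for $\den$. No regularity is assumed of $\alpha$ and $\beta$.
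\end{enumerate}

Part (a) extends the theorem of \cite{BCFK2} to every step and every rectifiable pair, and (b) shows that the exponent is optimal. Part (b) extends the finite-dimensional transitivity statement of \cite{BGLY} into the critical exponent, and its proof does not use their theorem. Together the two parts decide transitivity for every $p$-variation class and every modulus of continuity (Corollary \ref{thresholds}).

The plan of the proof of (a), which is to refine two trees at once so that their contours converge to one curve, is taken from \cite{BCFK2}. We combine it with Peano's subdivision of a rectangle \cite{Sagan} and with the filling of loops by dilations used by Gromov and Pittet \cite{Gromov,Pittet}. Wenger and Young \cite{WY} iterate fillings of this kind to build H\"older discs in Carnot groups. Their iteration loses a constant factor at each stage, and so yields the exponents below the critical one. We need the endpoint. Moreover, a height function forces the arcs of both trees to be rectifiable, whereas the transverse lines of a filling usually are not. We deal with both points by replacing transverse lines with very fine geodesic polygons, whose later repair has summable cost.

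For (b), the closest geometric result is Z\"ust's theorem \cite{Zust} that maps of a disc into the Heisenberg group with H\"older exponent above $\frac23$ factor through a tree. Like Z\"ust we argue with winding numbers, and like \cite{LQ,BGLY} we test paths against smooth one-forms. When $N=1$, a subcritical path has image of dimension at most one, and (b) is close to the classical theory of Curtis and Fort \cite{CF}.

Section \ref{sec:trees} collects the facts linking height functions to trees. Section \ref{sec:tiles} introduces tiles and two operations on them. In Section \ref{sec:construction} we iterate these operations and count the resulting tiles, and in Section \ref{sec:limit} we pass to the limit. Section \ref{sec:gluing} shows that two dendrites glued along a subcritical path give a dendrite. The main theorem and its corollaries are proved in Section \ref{sec:main}.

\section{Height functions, dendrites, and lifts}\label{sec:trees}

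A \emph{dendrite} is a Peano continuum with no simple closed curve. Up to homeomorphism, dendrites are the compact $\R$-trees, and the image of a path in an $\R$-tree is a dendrite. We use the following standard facts \cite[Chapter X]{Nadler}. Two points $x,y$ of a dendrite are joined by a unique arc $[x,y]$, which lies in every subcontinuum containing them, and whose diameter tends to $0$ as $y\to x$. A path from $x$ to $y$ first visits the points of $[x,y]$ in their natural order. If $C$ is a subcontinuum and $x$ is a point, there is a unique point of $C$ lying on $[x,y]$ for all $y\in C$; we call it the \emph{projection} of $x$ to $C$.

\begin{lemma}[Trees from height functions]\label{treefromh}
A tree-like loop $c$ has the form $g\circ\pi$, where $\pi$ is a loop in a compact $\R$-tree and $g$ is $1$-Lipschitz. In particular, $\alpha\sim\beta$ implies $\alpha\den\beta$.
\end{lemma}

\begin{proof}
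The expression $h(s)+h(t)-2\min_{[s,t]}h$ is a continuous pseudometric on $[0,1]$ whose metric quotient is a compact $\R$-tree \cite{Duquesne}. The quotient map $\pi$ identifies $0$ and $1$, and the defining inequality says that $c$ descends to a $1$-Lipschitz map.
\end{proof}

The next lemma is a variant of \cite[Lemma 2.4]{BCFK2}.

\begin{lemma}[Height functions from lengths]\label{hfromtree}
Let $E$ be a dendrite, let $F:E\to X$ be continuous, and let $\ell(x,y)\in[0,\infty]$ be the length of $F|_{[x,y]}$. If $\pi$ is a loop in $E$ and $\ell(\pi(s),\pi(t))\to0$ as $|s-t|\to0$, then $F\circ\pi$ is tree-like. This applies to every loop in an $\R$-tree when $F$ is Lipschitz.
\end{lemma}

\begin{proof}
The function $\ell$ is additive along arcs and satisfies the triangle inequality. Hence, with $o=\pi(0)$, the function $h(t)=\ell(o,\pi(t))$ is finite and continuous, and it vanishes at $0$ and $1$. Given $s\le t$, let $z$ be the projection of $o$ to $[\pi(s),\pi(t)]$. Since $z\in\pi([s,t])$,
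\[
h(s)+h(t)-2\min_{[s,t]}h\ \ge\ h(s)+h(t)-2\ell(o,z)=\ell(\pi(s),\pi(t)),
\]
and the right side is at least $d(F\pi(s),F\pi(t))$.
\end{proof}

All the trees needed for (a) will lie in a single one.

\begin{theorem}[Berestovski\u\i--Plaut {\cite[Theorems 1 and 5]{BP}}]\label{BP}
For every complete length space $X$ there are a complete $\R$-tree $T$ and a $1$-Lipschitz surjection $T\to X$ with the following property. Each rectifiable path in $X$ has a unique lift starting at any given preimage of its initial point, and this lift has the same length.
\end{theorem}

For rectifiable paths $a,a'$ with the same endpoints, write $a\approx a'$ if their lifts from any common starting point have the same endpoint. By uniqueness of lifts, $\approx$ is an equivalence relation that ignores parameterization and respects concatenation and reversal, and $a*\overline a\approx\mathrm{const}$.

\section{Building tiles}\label{sec:tiles}

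In Sections \ref{sec:tiles}--\ref{sec:limit}, $G$ is a nontrivial Carnot group with Lie algebra $V_1\oplus\dots\oplus V_N$, where the last layers may vanish. Fix an inner product making the layers orthogonal. Let $d$ be the Carnot--Carath\'eodory metric, $D$ the left-invariant Riemannian metric, and $\delta_r$ the dilation acting by $r^j$ on $V_j$. Lengths always refer to $d$, and $T\to G$ is the tree of Theorem \ref{BP}. The letter $C$ denotes constants depending only on these data.

\subsection{Patches, traces, and tiles}

Put $D_r(g,g')=D(\delta_{1/r}g,\delta_{1/r}g')$ and $\Lambda=\max\{d(1,g):D(1,g)\le1\}\ge1$. Comparing the norms layer by layer gives
\begin{equation}\label{scaling}
\lambda D_r\le D_{r/\lambda}\le\lambda^N D_r\qquad(\lambda\ge1),
\end{equation}
and homogeneity of $d$ gives
\begin{equation}\label{ball}
D_r(g,g')\le1\ \Longrightarrow\ d(g,g')\le\Lambda r .
\end{equation}

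\begin{definition}
A \emph{patch of scale $r$} is a map $\Phi:[0,1]^2\to G$ such that
\[
d\big(\Phi(s,t),\Phi(s',t)\big)\le r|s-s'|,\qquad D_r\big(\Phi(s,t),\Phi(s,t')\big)\le|t-t'| .
\]
Its \emph{bottom} and \emph{top} are $\Phi(\cdot,0)$ and $\Phi(\cdot,1)$. Its left and right \emph{sides} are $\Phi(0,\cdot)$ and $\Phi(1,\cdot)$.

Let $v$ be a side and $j\ge0$ an integer. A \emph{trace of depth $j$} for $v$ is a concatenation of $3^{Nj}$ paths, each of length at most $\Lambda3^{-j}r$, of which the $l$-th joins $v((l-1)3^{-Nj})$ to $v(l3^{-Nj})$.
\end{definition}

Sides need not be rectifiable, and traces serve as their rectifiable substitutes. By \eqref{scaling} and \eqref{ball}, every side has a trace of every depth, made of geodesics.

\begin{definition}
A \emph{tile} $\tau$ consists of a patch $\Phi$ of a given scale, a depth and a trace of that depth for each side, and a numbering $P^1(\tau),P^2(\tau)$ of the two \emph{routes}
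\[
(\text{left trace})*(\text{top}),\qquad(\text{bottom})*(\text{right trace}).
\]
Both routes run from the \emph{entry} $\Phi(0,0)$ to the \emph{exit} $\Phi(1,1)$. A sequence of tiles $\tau_1,\dots,\tau_n$ \emph{replaces} $\tau$ if the exit of each is the entry of the next and
\[
P^i(\tau)\approx P^i(\tau_1)*\dots*P^i(\tau_n)\qquad(i=1,2).
\]
\end{definition}

If $\tau$ has scale $r$ and depths at most $j$, then
\begin{equation}\label{sizes}
d(\text{entry},\text{exit})\le(1+\Lambda)r,\qquad \len P^i(\tau)\le\big(1+\Lambda3^{(N-1)j}\big)r .
\end{equation}

\subsection{The subdivision step}

Set $R=3^{N+1}$.

\begin{lemma}\label{subdivide}
Let $\tau$ be a tile of scale $r$ whose sides have positive depth, and let $J\ge0$ be an integer. Then $\tau$ is replaced by $R$ tiles of scale $r/3$. Each side of $\tau$, of depth $j$ say, splits into $3^N$ sides of the new tiles, of depth $j-1$. All the other sides of the new tiles have depth $J$.
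\end{lemma}

\begin{proof}
Put $H=3^N$. Cut the square into $3$ columns and $H$ rows, and label the grid vertices by integers $(x,y)$ with $0\le x\le3$ and $0\le y\le H$. By \eqref{scaling}, the restriction of $\Phi$ to a grid rectangle, rescaled to $[0,1]^2$ and possibly reflected in either coordinate, is a patch of scale $r/3$.

Assign a rectifiable path to each grid edge. To an edge in the $s$-direction assign the restriction of $\Phi$. To an edge on $x=0$ or $x=3$ assign the corresponding part of the given trace; this is a trace of depth $j-1$ at scale $r/3$. To an edge on $x=1$ or $x=2$ assign a trace of depth $J$ at scale $r/3$. Reversed edges receive reversed paths.

Order the rectangles as Peano did: up the first column, down the second, and up the third. Cross each one between its two corners with $x+y$ even. As $H$ is odd, these crossings join up:
\[
(0,0),(1,1),(0,2),\dots,(1,H),(2,H-1),\dots,(2,0),(3,1),\dots,(3,H).
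\]
Reflect each small patch so that it is entered and exited accordingly. Say that $P^1(\tau)$ is the route along the left and top. In each rectangle, give the number $1$ to the route through the corner with $x$ even and $y$ odd.

Concatenate the routes numbered $1$ as an edge path, and cancel backtracks. The first column leaves the line $x=0$, traversed upward, followed by the edge from $(0,H)$ to $(1,H)$. The second leaves the edge from $(1,H)$ to $(2,H)$, followed by the line $x=2$ traversed downward. The third leaves the line $x=2$ traversed upward, followed by the edge from $(2,H)$ to $(3,H)$. The two passages along $x=2$ cancel, and what remains is $P^1(\tau)$.

The rotation $(x,y)\mapsto(3-x,H-y)$ reverses the order of the rectangles and exchanges the two numbers. This gives the statement for $P^2(\tau)$.
\end{proof}

\subsection{The repair step}

Subdivision lowers the depth of a side, so it cannot continue forever. We now show that the depth can be restored by adding one tile.

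\begin{lemma}\label{sigma}
There is a map $\sigma:G\times[0,1]\to G$, locally Lipschitz with respect to $D$, such that $\sigma(z,\cdot)$ is a horizontal path from $1$ to $z$ and $\sigma(1,\cdot)\approx\mathrm{const}$.
\end{lemma}

\begin{proof}
This is the usual commutator proof of Chow's theorem. Choose a basis of each $V_j$ consisting of brackets $W=[Y_1,[Y_2,\dots,Y_j]]$ with $Y_l\in V_1$. Let $c_W(t)$ be the corresponding iterated group commutator of $\exp(tY_1),\exp Y_2,\dots,\exp Y_j$; for $j=1$ it is $\exp(tY_1)$. Then $\log c_W(t)$ equals $tW$ plus terms in higher layers.

Multiply the $c_W(t_W)$ in a fixed order. The $V_j$-component of the logarithm of the product is $\sum_{W\in V_j}t_WW$ plus a polynomial in the parameters of lower layers. So $(t_W)\mapsto\prod_Wc_W(t_W)$ is a diffeomorphism onto $G$ sending $0$ to $1$.

Write $z$ in this form. It is then a word of fixed length in exponentials of horizontal vectors that depend smoothly on $z$. Let $\sigma(z,\cdot)$ follow the corresponding horizontal segments in turn, in equal times. For $z=1$, each $c_W(0)$ traces a path followed by its reverse, or is constant.
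\end{proof}

\begin{lemma}\label{fin}
There is an integer $b\ge1$ with the following property. Let $v:[0,1]\to G$ be $1$-Lipschitz for $D_r$, and let $a$ be a path from $v(0)$ to $v(1)$ of length at most $\Lambda r$. Then there is a patch $\Psi$ of scale $3^br$ with constant left side, right side $v$, bottom $\approx\mathrm{const}$, and top $\approx a$.
\end{lemma}

\begin{proof}
Choose the parameterization of $a$ with constant speed. After a left translation and a dilation we may assume that $v(0)=1$ and $r=1$. Put $e(t)=\delta_t(v(1))$, where $\delta_0\equiv1$, and define
\[
\Psi(s,t)=\begin{cases}
\delta_t\big(a(2s)\big),& s\le\frac12,\\[2pt]
e(t)\,\sigma\big(e(t)^{-1}v(t),\,2s-1\big),& s\ge\frac12 .
\end{cases}
\]
The two formulas agree at $s=\frac12$, and the sides are as required. At $t=0$ and $t=1$ we have $e(t)=v(t)$, so the second half is a translate of $\sigma(1,\cdot)$. Hence the bottom and top are as required too, and they remain so when the translation and dilation are undone, since only backtracks are cancelled.

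All points involved lie in a fixed compact set, and $(t,g)\mapsto\delta_tg$ is smooth. Therefore $\Psi$ is $C$-Lipschitz in $t$ for $D$. In $s$ it is horizontal with bounded speed, hence $C$-Lipschitz for $d$. Choose $b$ with $3^b\ge C$. Since $D_{3^b}\le3^{-b}D$, the map $\Psi$ is a patch of scale $3^b$.
\end{proof}

\begin{lemma}\label{repair}
Let $\tau$ be a tile of scale $r$ with a side $v$ of depth $0$, and let $J\ge0$ be an integer. Then $\tau$ is replaced by the following two tiles, in some order: a tile that differs from $\tau$ only in that $v$ has a trace of depth $J$, and an \emph{extra tile} of scale $3^br$ with both depths equal to $J$.
\end{lemma}

\begin{proof}
Suppose that $v$ is the left side. Let $a$ be its trace, let $a'$ be a trace of depth $J$, and let $\Psi$ be given by Lemma \ref{fin}. The extra tile has patch $\Psi(s,1-t)$, a constant left trace, and right trace $\overline{a'}$. These are traces of depth $J$ at scale $3^br$.

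The routes of the extra tile are loops at $v(0)$, one $\approx a*\overline{a'}$ and the other $\approx\mathrm{const}$. Give the former the number of the route $a*(\text{top})$ of $\tau$, and place the extra tile first. This works because
\[
a*(\text{top})\approx(a*\overline{a'})*\big(a'*(\text{top})\big).
\]
If $v$ is the right side, apply the same argument to the reversed tile, with patch $\Phi(1-s,1-t)$, and reverse the result.
\end{proof}

\section{The construction}\label{sec:construction}

Let $c$ be a nonconstant rectifiable loop in $G$. Apply Lemma \ref{fin} with $v$ constant, $a=c$, and $r=\len c$, and give both sides constant traces of depth $0$. We obtain a tile $\tau_0$ of scale $r_0=3^b\len c$ with
\[
P^1(\tau_0)\approx c,\qquad P^2(\tau_0)\approx\mathrm{const}.
\]
Set $r_k=3^{-k}r_0$ and $J_k=\lfloor k/N\rfloor$. We define sequences $A_k$ of tiles of scale $r_k$, starting from $A_0=(\tau_0)$. To obtain $A_{k+1}$, treat each $\tau\in A_k$ as follows, using $J=J_k+b+1$ in every application of Lemmas \ref{subdivide} and \ref{repair}.

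\begin{enumerate}
\item Repair each side of $\tau$ that has depth $0$.
\item Subdivide the repaired copy of $\tau$ once.
\item Subdivide each extra tile $b+1$ times, each time subdividing all of its pieces.
\end{enumerate}

A trace created in this process starts at depth $J_k+b+1$ and is subdivided at most $b+1$ times, so all these operations are allowed. The resulting tiles have scale $r_{k+1}$; call them the \emph{children} of $\tau$. The following properties hold.

\begin{enumerate}
\item[(i)] The children of $\tau$ replace $\tau$.
\item[(ii)] If $\tau$ has $z$ sides of depth $0$, it has $R+zR^{b+1}$ children. This is at most $K:=R+2R^{b+1}$.
\item[(iii)] A side of $\tau$ of depth $j\ge1$ gives $3^N$ sides of children, of depth $j-1$. Every other side of a child has depth between $J_k$ and $J_k+b+1$.
\end{enumerate}

By (iii) and induction, all depths in $A_k$ are at most $J_k+b+1$. So \eqref{sizes} gives
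\begin{equation}\label{routes}
\len P^i(\tau)\le C\,3^{-k/N}r_0\qquad(\tau\in A_k).
\end{equation}
Thus the depths grow slowly enough for the routes to be short. The next lemma shows that they grow quickly enough for the repairs to be rare.

\begin{lemma}\label{count}
The number $n_k$ of tiles in $A_k$ is at most $CR^k$.
\end{lemma}

\begin{proof}
Give a side of depth $j$ the weight $3^{-j}$. Let $w_k$ be the total weight of the $2n_k$ sides in $A_k$, and let $z_k$ be the number of those of depth $0$. By (ii),
\[
n_{k+1}=Rn_k+R^{b+1}z_k .
\]
A side of depth $j\ge1$ passes on the weight $3^N3^{-(j-1)}=R\,3^{-j}$. So by (iii),
\[
w_{k+1}\le R(w_k-z_k)+2K3^{-J_k}n_k .
\]
Put $u_k=R^{-k}(n_k+R^bw_k)$. On combining the two displays, the terms in $z_k$ cancel and we get
\[
u_{k+1}\le\big(1+2KR^{b-1}3^{-J_k}\big)u_k .
\]
Since $u_0=1+2R^b$ and $\sum_k3^{-J_k}<\infty$, we have $u_k\le C$ for all $k$.
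\end{proof}

\section{Limiting arguments}\label{sec:limit}

\begin{lemma}\label{limit}
Let $c$ be a rectifiable loop in $G$ and let $o\in T$ lie over $c(0)$. There is a loop $\gamma$ at $c(0)$ with
\[
d(\gamma(s),\gamma(t))\le C\len(c)\,|s-t|^{1/(N+1)}
\]
that has two continuous lifts $\tilde\gamma^1,\tilde\gamma^2$ starting at $o$. The first ends where the lift of $c$ ends, and the second ends at $o$.
\end{lemma}

\begin{proof}
We may assume that $c$ is nonconstant and use the tiles of Section \ref{sec:construction}.

\emph{Parameterization.} For $\tau\in A_k$, let
\[
\mu(\tau)=\lim_{l\to\infty}R^{-l}\,\#\{\text{descendants of $\tau$ in }A_l\}.
\]
The sequence is nondecreasing by (ii) and bounded by Lemma \ref{count}. Thus $\mu(\tau)\ge R^{-k}$, and $\mu_0:=\mu(\tau_0)\le C$. Also $\mu(\tau)$ is the sum of the values of $\mu$ on the children of $\tau$. Partition $[0,1]$ into consecutive closed intervals $I_\tau$, $\tau\in A_k$, of lengths $\mu(\tau)/\mu_0$. These partitions are nested.

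\emph{Convergence.} Let $\gamma_k^i$ be the path that follows $P^i(\tau)$ on $I_\tau$ for each $\tau\in A_k$, and let $\tilde\gamma_k^i$ be its lift starting at $o$. By (i), the lifts $\tilde\gamma_k^i$ and $\tilde\gamma_{k+1}^i$ agree at the endpoints of each $I_\tau$, $\tau\in A_k$. By (ii) and \eqref{routes}, each has length at most $C3^{-k/N}r_0$ on $I_\tau$. The lifts are therefore uniformly Cauchy. As $T$ is complete, they converge to a path $\tilde\gamma^i$, which has the same endpoints as $\tilde\gamma_0^i$. These are the endpoints claimed.

The paths $\gamma_k^1$ and $\gamma_k^2$ agree at the endpoints of each $I_\tau$, so by \eqref{routes} they have the same limit $\gamma$. Both $\tilde\gamma^1$ and $\tilde\gamma^2$ lie over $\gamma$.

\emph{Regularity.} Let $\tau\in A_k$ and $t\in I_\tau$. Choose successive descendants of $\tau$ whose intervals contain $t$. Their entries converge to $\gamma(t)$, by \eqref{routes}. By (ii) and \eqref{sizes}, the entry of a tile of $A_l$ is within $K(1+\Lambda)r_{l+1}$ of the entry of any of its children. Summing over $l\ge k$ gives
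\[
\diam\gamma(I_\tau)\le2K(1+\Lambda)r_k .
\]
Suppose that $R^{-k-1}<\mu_0|s-t|\le R^{-k}$ for some $k\ge0$. Then $s$ and $t$ lie in one interval, or in two adjacent intervals, of the $k$-th partition. Hence
\[
d(\gamma(s),\gamma(t))\le4K(1+\Lambda)3^{-k}r_0\le12K(1+\Lambda)r_0\,(\mu_0|s-t|)^{1/(N+1)} .
\]
If $\mu_0|s-t|>1$, the same bound follows from the diameter estimate for $\tau_0$.
\end{proof}

\section{Gluing dendrites along a subcritical path}\label{sec:gluing}

In this section $G=G^N(\R^m)$, and $X_1,\dots,X_m$ is an orthonormal left-invariant horizontal frame. A rectifiable path $c$, parameterized with constant speed, satisfies $\dot c=\sum_i\dot x^iX_i(c)$ for a Lipschitz path $x$ in $\R^m$ of the same length. It is a loop exactly when all the iterated integrals of $x$ of orders $1,\dots,N$ vanish \cite[Chapter 7]{FV}. Freeness of $G$ is used only through this fact, in the next lemma.

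\begin{lemma}\label{forms}
Let $\theta$ be a smooth one-form on $G$, and suppose that all the functions $X_{i_1}\cdots X_{i_N}\big(\theta(X_{i_{N+1}})\big)$ are bounded in absolute value by $B$. Then for every rectifiable loop $c$,
\[
\Big|\int_c\theta\Big|\le m^{N+1}B\,(\len c)^{N+1}.
\]
\end{lemma}

\begin{proof}
We have $\int_c\theta=\sum_i\int_0^1\theta(X_i)(c(t))\,dx^i(t)$. Expand the integrand $N$ times by means of
\[
u(c(t))=u(c(0))+\sum_j\int_0^t(X_ju)(c(s))\,dx^j(s).
\]
The terms with constant coefficients are multiples of iterated integrals of order at most $N$, so they vanish. There remain $m^{N+1}$ iterated integrals of order $N+1$, with integrands bounded by $B$.
\end{proof}

\begin{lemma}\label{glue}
Let $\gamma$ be subcritical. Suppose that $\gamma=g_1\circ\gamma_1=g_2\circ\gamma_2$, where $\gamma_i$ is a path in a dendrite $E_i$ and $g_i:E_i\to G$ is continuous. Then there are a dendrite $M$ and continuous maps $q_i:E_i\to M$ and $F:M\to G$ such that $F\circ q_i=g_i$ and $q_1\circ\gamma_1=q_2\circ\gamma_2$.
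\end{lemma}

\begin{proof}
\textbf{Step 1: the space $M$.} Let $g=g_1\sqcup g_2$ on $E_1\sqcup E_2$. A \emph{chain} is a finite sequence of oriented arcs, possibly degenerate, each lying in $E_1$ or $E_2$, with the following property: the end of each arc and the start of the next are either equal, or are the two points $\gamma_1(t),\gamma_2(t)$ for some $t$. The \emph{size} of a chain is the diameter of its image under $g$.

Let $\rho(x,y)$ be the infimum of the sizes of chains from $x$ to $y$. This is a pseudometric with $\rho(x,y)\ge d(g(x),g(y))$. Let $(M,\rho)$ be its metric quotient, with quotient map $q=q_1\sqcup q_2$, and let $F:M\to G$ be the $1$-Lipschitz map induced by $g$. The maps $q_i$ are continuous, because nearby points of a dendrite are joined by small arcs. Clearly $q_1\gamma_1=q_2\gamma_2$. So $M$ is a continuous image of a wedge of $E_1$ and $E_2$, and hence a Peano continuum. A chain projects to a path in $M$ whose diameter is at most the size of the chain.

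Suppose, for a contradiction, that $M$ contains a simple closed curve $\Gamma$. By Tietze's theorem there is a continuous $\varphi:M\to\mathbb C$ that maps $\Gamma$ homeomorphically onto the unit circle.

\textbf{Step 2: smoothing $\varphi$.} Cover $F(M)$ by finitely many open balls $B_\nu$, so small that $\rho(x,y)\le\diam B_\nu$ implies $|\varphi(x)-\varphi(y)|<\frac14$. Choose smooth functions $\psi_\nu\ge0$, compactly supported in $B_\nu$, with $\sum_\nu\psi_\nu=1$ on $F(M)$.

Call two points of $F^{-1}(B_\nu)$ equivalent if they have representatives joined by a chain with image in $B_\nu$. This does not depend on the representatives, since two representatives of one point are joined by arbitrarily small chains. Each class has diameter at most $\diam B_\nu$. Define $c_\nu:M\to\mathbb C$ to be $0$ off $F^{-1}(B_\nu)$, and on each class to be the value of $\varphi$ at one chosen point of that class. For $x\in M$ put
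\[
f_x=\sum_\nu c_\nu(x)\psi_\nu\in C^\infty(G,\mathbb C),\qquad f(x)=f_x(F(x)).
\]
Then $|f-\varphi|<\frac14$. The functions $f_x$ are supported in one compact set, and their derivatives of each order are bounded uniformly in $x$. In particular they are all $L$-Lipschitz for some $L$.

Choose $\kappa>0$ such that each $B_\nu$ contains the $2\kappa$-neighborhood of the support of $\psi_\nu$. We claim that
\begin{equation}\label{local}
\rho(x,y)<\kappa\ \Longrightarrow\ f_x=f_y\ \text{ on the open ball }B(F(x),\kappa).
\end{equation}
Indeed, if this ball meets the support of $\psi_\nu$, then it lies in $B_\nu$. It also contains the image of a chain from $x$ to $y$, so $c_\nu(x)=c_\nu(y)$. It follows from \eqref{local} that $|f(x)-f(y)|\le L\rho(x,y)$ whenever $\rho(x,y)<\kappa$.

\textbf{Step 3: a closed chain.} On $\Gamma$ we have $|f|>\frac34$, and $f|_\Gamma$ has winding number $\pm1$ about $0$. Cut $\Gamma$ into small arcs and join consecutive division points by small chains. By uniform continuity of $f$, we obtain a closed chain along which $|f\circ q|>\frac12$ and $f\circ q$ has winding number $\pm1$. For an oriented arc $A$ on which $f\circ q\neq0$, let $\Delta(A)$ be the change of $\arg(f\circ q)$ along $A$.

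If two cyclically consecutive arcs are $[x,y]$ and $[y,z]$ in the same dendrite, replace them by $[x,z]$. This arc lies in their union, which is simply connected, so the sum of the $\Delta$'s is unchanged. The process cannot end with a single degenerate arc. We thus arrive at times $s_0,\dots,s_k=s_0$ and arcs
\[
A_l=[\gamma_{i_l}(s_{l-1}),\gamma_{i_l}(s_l)]\subset E_{i_l}\qquad(1\le l\le k)
\]
on which $|f\circ q|>\frac12$, and such that
\begin{equation}\label{wind}
\sum_{l=1}^k\Delta(A_l)=\pm2\pi .
\end{equation}
These data are now fixed. Let $\varepsilon>0$ satisfy $4\varepsilon<\kappa$ and $L\varepsilon<\frac14$.

\textbf{Step 4: a discrete one-form.} Let $\eta$ be a smooth one-form on $\mathbb C$ that equals $d\arg$ on $\{|w|\ge\frac14\}$. Choose a geodesic between each unordered pair of points of $G$. For $\rho(x,y)<\kappa$, let $\Theta(x,y)$ be the integral of $f_x^*\eta$ along the geodesic from $F(x)$ to $F(y)$. By \eqref{local}, $\Theta(y,x)=-\Theta(x,y)$.

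If $x,y,z$ are pairwise within $2\varepsilon$, then $f_x,f_y,f_z$ agree near the corresponding geodesic triangle. Lemma \ref{forms} gives
\begin{equation}\label{triangle}
|\Theta(x,y)+\Theta(y,z)+\Theta(z,x)|\le C_1\varepsilon^{N+1},
\end{equation}
with $C_1$ independent of $x,y,z$, and $\varepsilon$. Next, let $[w,w']$ be a subarc of some $A_l$ whose image in $M$ has diameter at most $\varepsilon$. Both $f\circ q$ along this arc and $f_{q(w)}$ along the geodesic stay in the disc of radius $\frac14$ about $f(q(w))$. On that disc $\eta=d\arg$, so
\begin{equation}\label{arg}
\Theta(q(w),q(w'))=\Delta([w,w']).
\end{equation}

\textbf{Step 5: cycles in one dendrite.} Let $Z_1,\dots,Z_n$ be a cyclic list of subcontinua of $E_i$ in which consecutive terms meet and $\diam q(Z_j)\le\varepsilon$. Let $z_j\in Z_j$, with indices modulo $n$. We claim that
\begin{equation}\label{cycle}
\Big|\sum_{j=1}^n\Theta(q(z_j),q(z_{j+1}))\Big|\le nC_1\varepsilon^{N+1}.
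\end{equation}
The proof is the standard elimination argument for subtrees of a tree (compare \cite{Gavril}). For $n\le2$ the sum is zero. For $n\ge3$, fix $o\in E_i$ and order $E_i$ by setting $x\le y$ if $x\in[o,y]$. Let $o_j$ be the projection of $o$ to $Z_j$, and choose $j$ with $o_j$ maximal among these points.

If $x\in Z_j\cap Z_l$, then $o_j$ and $o_l$ both lie on $[o,x]$, so maximality gives $o_j\in[o_l,x]\subset Z_l$. Thus $Z_{j-1}$ and $Z_{j+1}$ both contain $o_j$. Deleting $Z_j$ therefore leaves a list of the same kind. The points $q(z_{j-1}),q(z_j),q(z_{j+1})$ are within $\varepsilon$ of $q(o_j)$, so by \eqref{triangle} the deletion changes the sum by at most $C_1\varepsilon^{N+1}$. Induction proves \eqref{cycle}.

\textbf{Step 6: conclusion.} Take a partition $0=t_0<\dots<t_n=1$ that contains all the $s_l$, with $n\le n(\gamma,\varepsilon)+k$ and $\diam\gamma([t_{j-1},t_j])\le\varepsilon$ for all $j$. Put
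\[
p_j=q\gamma_1(t_j)=q\gamma_2(t_j),\qquad S(t_a)=\sum_{j=1}^a\Theta(p_{j-1},p_j).
\]
The important point is that $S$ is the same for both dendrites. We claim that
\begin{equation}\label{primitive}
\big|\Delta(A_l)-\big(S(s_l)-S(s_{l-1})\big)\big|\le2nC_1\varepsilon^{N+1}.
\end{equation}
This is trivial if $s_{l-1}=s_l$. By symmetry we may assume that $s_{l-1}=t_a$ and $s_l=t_{a'}$ with $a<a'$. Let $i=i_l$ and $Y_j=\gamma_i([t_{j-1},t_j])$. Any two points of $Y_j$ are joined by an arc in $Y_j$, so $\diam q(Y_j)\le\varepsilon$.

For $a\le j\le a'$, let $w_j$ be the projection of $\gamma_i(t_j)$ to $A_l$. Then $w_a$ and $w_{a'}$ are the ends of $A_l$. The arc $[w_{j-1},w_j]$ is either degenerate or contained in $[\gamma_i(t_{j-1}),\gamma_i(t_j)]\subset Y_j$. So \eqref{arg} gives
\[
\sum_{j=a+1}^{a'}\Theta(q(w_{j-1}),q(w_j))=\Delta(A_l).
\]
Now apply \eqref{cycle} to the list
\[
Y_{a+1},\dots,Y_{a'},\ [w_{a'},w_{a'-1}],\dots,[w_{a+1},w_a]
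\]
with the points $\gamma_i(t_a),\dots,\gamma_i(t_{a'-1}),w_{a'},\dots,w_{a+1}$. This is \eqref{primitive}.

Sum \eqref{primitive} over $l$. The values of $S$ cancel, and \eqref{wind} yields
\[
2\pi\le2kC_1\big(n(\gamma,\varepsilon)+k\big)\varepsilon^{N+1}
\]
for all small $\varepsilon$. This is impossible for a subcritical path. Hence $M$ is a dendrite.
\end{proof}

\section{The threshold for transitivity}\label{sec:main}

\begin{theorem}\label{main}
Let $N\ge1$ and $m\ge2$.
\begin{enumerate}
\item[(a)] Let $\alpha,\beta$ be rectifiable paths with the same endpoints in a Carnot group $G$ of step at most $N$. There is a path $\gamma$ such that $\alpha\sim\gamma$, $\beta\sim\gamma$, and
\[
d(\gamma(s),\gamma(t))\le C(\len\alpha+\len\beta)\,|s-t|^{1/(N+1)},
\]
where $C$ depends only on $(G,d)$ and $N$.
\item[(b)] Let $\alpha,\beta,\gamma$ be continuous paths in $G^N(\R^m)$, with $\gamma$ subcritical. If $\alpha\den\gamma$ and $\beta\den\gamma$, then $\alpha\den\beta$. If $\alpha\sim\gamma$ and $\beta\sim\gamma$, then $\alpha\sim\beta$.
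\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Lemma \ref{limit} to $c=\alpha*\overline\beta$. Let $\gamma$ be the resulting loop followed by $\beta$ at constant speed. It satisfies the H\"older bound. Continue $\tilde\gamma^1$ and $\tilde\gamma^2$ by lifts of $\beta$. We obtain two lifts of $\gamma$ starting at $o$. Since $c*\beta\approx\alpha$, the first ends where the lift of $\alpha$ from $o$ ends. The second ends where the lift of $\beta$ from $o$ ends. So $\alpha*\overline\gamma$ and $\beta*\overline\gamma$ are images of loops in $T$ under a $1$-Lipschitz map, and both are tree-like by Lemma \ref{hfromtree}.

(b) Factor $\alpha*\overline\gamma$ as $g_1\circ(\alpha_1*\overline{\gamma_1})$ and $\beta*\overline\gamma$ as $g_2\circ(\beta_2*\overline{\gamma_2})$, through loops in dendrites $E_1$ and $E_2$. Let $M,q_i,F$ be given by Lemma \ref{glue}. The paths $q_1\alpha_1$ and $q_2\beta_2$ have the same endpoints as $q_1\gamma_1=q_2\gamma_2$. Thus $\pi=q_1\alpha_1*\overline{q_2\beta_2}$ is a loop in $M$ with $F\circ\pi=\alpha*\overline\beta$, and $\alpha\den\beta$.

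If $\alpha\sim\gamma$ and $\beta\sim\gamma$, then by Lemma \ref{treefromh} we may take each $E_i$ to be a compact $\R$-tree with metric $d_i$, and each $g_i$ to be $1$-Lipschitz. For $x,y\in E_i$, the path $q_i|_{[x,y]}$ visits the points of the arc $[q_i(x),q_i(y)]$ in order. So the length of $F$ on that arc is at most the length of $g_i$ on $[x,y]$, which is at most $d_i(x,y)$. The loop $\pi$ therefore satisfies the hypothesis of Lemma \ref{hfromtree}, and $\alpha\sim\beta$.
\end{proof}

To apply (a) we need two inequivalent rectifiable paths in $G^N(\R^m)$ with the same endpoints. Fix an integer $k$ larger than the dimension of the group as a manifold. For $y\in\R^k$, take the polygon with vertices $(0,0),(1,y_1),\dots,(k,y_k)$ in $\R^2\subset\R^m$, and lift it to a horizontal path starting at the identity. The endpoint depends continuously on $y$, so by invariance of domain it is not an injective function of $y$.

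This gives Lipschitz paths $\alpha_0,\beta_0$ with the same endpoints and different images, along each of which the first coordinate strictly increases. Two injective paths that are $\R$-tree homotopic must lift to the same arc of the tree, and so have the same image. Hence $\alpha_0\not\den\beta_0$, and also $\alpha_0\not\sim\beta_0$.

We say that $\gamma$ has \emph{vanishing $p$-variation} if $V_p(\gamma,u)\to0$ as $u\to0$, where $V_p(\gamma,u)$ is the supremum of $\sum_jd(\gamma(t_{j-1}),\gamma(t_j))^p$ over partitions of mesh at most $u$.

\begin{corollary}\label{thresholds}
The following statements hold in $G^N(\R^m)$ for each of the relations $\sim$ and $\den$.
\begin{enumerate}
\item For $p\ge1$, the relation is transitive on paths of finite $p$-variation if and only if $p<N+1$.
\item The relation is transitive on paths of vanishing $(N+1)$-variation.
\item Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing with $\omega(0+)=0$. The relation is transitive on the paths satisfying $d(\gamma(s),\gamma(t))=O(\omega(|s-t|))$ if and only if
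\[
\liminf_{t\to0}\ \omega(t)\,t^{-1/(N+1)}=0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
If $p\ge N+1$, or if the lower limit in (3) is positive, then the class in question contains every $\frac1{N+1}$-H\"older path. Theorem \ref{main}(a), applied to $\alpha_0$ and $\beta_0$, shows that transitivity fails. In the other cases we check that every path in the class is subcritical, so that Theorem \ref{main}(b) applies.

Starting from time $0$, stop each time that $\gamma$ reaches distance $\varepsilon/2$ from its position at the previous stop. This produces at least $n(\gamma,\varepsilon)-1$ complete steps. Finite $p$-variation therefore gives $n(\gamma,\varepsilon)=O(\varepsilon^{-p})$, which settles (1). At most $1/u$ of the steps last longer than $u$, so
\[
\limsup_{\varepsilon\to0}\varepsilon^{N+1}n(\gamma,\varepsilon)\le2^{N+1}V_{N+1}(\gamma,u)
\]
for every $u>0$, which settles (2). In (3), there is a constant $B$ with $n(\gamma,B\omega(t))\le2/t$ for all $t\in(0,1]$. Let $t\to0$ along a sequence on which $\omega(t)^{N+1}/t\to0$.
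\end{proof}

The same threshold governs the second problem of Hambly and Lyons. Call a path \emph{reduced} if it is not a tree-like loop on any nondegenerate subinterval. Injective paths are reduced.

\begin{corollary}
A subcritical path in $G^N(\R^m)$ is tree-like equivalent to at most one reduced path, up to reparameterization. On the other hand, some $\frac1{N+1}$-H\"older path in $G^N(\R^m)$ is tree-like equivalent to continuum many injective rectifiable paths, no two of which are $\R$-tree homotopic.
\end{corollary}

\begin{proof}
If reduced paths $\alpha,\beta$ are tree-like equivalent to a subcritical path, then $\alpha\sim\beta$ by Theorem \ref{main}(b). Their lifts to the tree of Lemma \ref{treefromh} are injective, by Lemma \ref{hfromtree}, and have the same endpoints. So the lifts parameterize the same arc.

For the second statement, let $\gamma$ be given by Theorem \ref{main}(a) for $\alpha_0,\beta_0$. Concatenate left translates of the paths $\delta_{2^{-j}}\gamma$, $j\ge0$, on consecutive intervals of lengths proportional to $2^{-j(N+1)}$, and add the limit point. Call the result $\gamma_\infty$. The pieces have a common H\"older constant. The part from the $j$-th piece onward has diameter $O(2^{-j})$, which takes care of pairs of times in nonadjacent pieces. So $\gamma_\infty$ is $\frac1{N+1}$-H\"older.

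For $S\subset\{0,1,2,\dots\}$, define $\alpha_S$ in the same way, using $\alpha_0$ in place of $\gamma$ when $j\in S$, and $\beta_0$ otherwise. These paths are rectifiable, have strictly increasing first coordinate, and have pairwise different images. Hence no two of them are $\R$-tree homotopic.

Finally, take the trees that Lemma \ref{treefromh} provides for $\alpha_0*\overline\gamma$ and $\beta_0*\overline\gamma$. For each $j$, scale a copy of the appropriate one by $2^{-j}$. Attach the terminal point of the lift of $\gamma$ in each copy to its initial point in the next, and add the limit point. The result is a compact $\R$-tree with a $1$-Lipschitz map to the group, and $\alpha_S*\overline{\gamma_\infty}$ factors through a loop in it. By Lemma \ref{hfromtree}, $\alpha_S\sim\gamma_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} V. N. Berestovski\u\i\ and C. P. Plaut, \emph{Covering $\R$-trees, $\R$-free groups, and dendrites}, Adv. Math. 224 (2010); arXiv:0904.3767.

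\bibitem{BGLY} H. Boedihardjo, X. Geng, T. Lyons, and D. Yang, \emph{The signature of a rough path: uniqueness}, Adv. Math. 293 (2016), 720--737.

\bibitem{BCFK1} J. Brazas, G. R. Conner, P. Fabel, and C. Kent, \emph{On $\R$-trees, homotopies, and covering maps}, arXiv:2401.08883.

\bibitem{BCFK2} J. Brazas, G. R. Conner, P. Fabel, and C. Kent, \emph{Tree-like is not a transitive relation on paths}, arXiv:2603.16774.

\bibitem{CF} M. L. Curtis and M. K. Fort, Jr., \emph{The fundamental group of one-dimensional spaces}, Proc. Amer. Math. Soc. 10 (1959), 140--148.

\bibitem{Duquesne} T. Duquesne, \emph{The coding of compact real trees by real valued functions}, arXiv:math/0604106.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{Gavril} F. Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B 16 (1974), 47--56.

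\bibitem{Gromov} M. Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, in Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem{HL} B. Hambly and T. Lyons, \emph{Uniqueness for the signature of a path of bounded variation and the reduced path group}, Ann. of Math. 171 (2010), 109--167.

\bibitem{LQ} Y. Le Jan and Z. Qian, \emph{Stratonovich's signatures of Brownian motion determine Brownian sample paths}, Probab. Theory Related Fields 157 (2013), 209--223.

\bibitem{MPS} F. Medwed, S. Paycha, and A. Schmeding, \emph{Metric geometry of the signature group for $p$-variation rough paths}, arXiv:2609.10875.

\bibitem{Nadler} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{Pittet} Ch. Pittet, \emph{Isoperimetric inequalities for homogeneous nilpotent groups}, in Geometric Group Theory (Columbus, OH, 1992), de Gruyter, 1995, 159--164.

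\bibitem{Sagan} H. Sagan, \emph{Space-Filling Curves}, Springer, 1994.

\bibitem{WY} S. Wenger and R. Young, \emph{Constructing H\"older maps to Carnot groups}, arXiv:1810.02700.

\bibitem{Zust} R. Z\"ust, \emph{Some results on maps that factor through a tree}, arXiv:1408.5619.

\end{thebibliography}

\end{document}
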